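\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Finite area solutions of the geometric\\
Neumann problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v$ solve $\Delta v+2Ke^v=0$ in the upper half-plane, with
$v_t=c_1e^{v/2}$ on the positive real axis and $v_t=c_2e^{v/2}$ on
the negative one. G\'alvez, Jim\'enez and Mira proved that if
$\int e^v<\infty$, then $v$ belongs to one of two explicit families,
with no assumption at the origin. We give a short elementary proof of
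this theorem. It bounds the Schwarzian map directly, by repeated
reflection and Carath\'eodory's inequality. The same bound yields the
classification of the finite area solutions in a half-disk.
\end{abstract}

\section{Introduction}

A conformal metric $e^v|dz|^2$ has constant curvature $K$ exactly when
$v$ satisfies the Liouville equation $\Delta v+2Ke^v=0$. This paper
concerns the following question. \emph{Which of these metrics on a
half-plane have finite area, and constant geodesic curvature on each
side of a singular boundary point?}

Write $z=s+it$, and for $0<\ep\leq\infty$ put
$D_\ep^+=\{|z|<\ep,\ t>0\}$. The question leads to the problem
$$
\left\{
\begin{array}{lll}
\Delta v+2Ke^v=0&\qquad&\text{in }D_\ep^+,\\[2mm]
v_t=c_1e^{v/2}&&\text{on }\{t=0,\ 0<s<\ep\},\\[2mm]
v_t=c_2e^{v/2}&&\text{on }\{t=0,\ -\ep<s<0\},
\end{array}
\right.\qquad\qquad (L)
$$
where $K\in\{-1,0,1\}$ and $c_1,c_2\in\R$, together with the condition
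\begin{equation}\label{area}
\int_{D_\ep^+}e^v<\infty .
\end{equation}
Solutions are of class $C^2$ up to the two boundary segments, and
nothing is required of them at the origin. The global problem, in
which $\ep=\infty$ and $D_\ep^+=\R_+^2$, will be called $(P)$.

The half-plane problem without a singularity was studied by Li and Zhu
\cite{LiZh}, Ou \cite{Ou}, Zhang \cite{Zha}, and G\'alvez and Mira
\cite{GaMi}. Jost, Wang and Zhou \cite{JWZ} found the finite area
solutions of $(P)$ when, in addition, $K=1$, the boundary has finite
length, and the singularity is conical. G\'alvez, Jim\'enez and Mira
\cite{GJM} removed these three restrictions: they showed that every
finite area solution of $(P)$ is one of the \emph{canonical solutions}
recalled in Section 2. For interior singularities, see
\cite{Bry,ChWa}.

The difficulty in this theorem is to show that the Schwarzian map
$Q=v_{zz}-v_z^2/2$ has at worst a double pole at the origin. The only
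proof that we know in this generality, that of \cite{GJM}, has three
stages.
\begin{enumerate}
\item The developing map sends the two boundary segments into two
circles. Its monodromy is computed for each relative position of these
circles, which gives three normal forms.
\item The theorems of Marty and Montel are used to show that the
lengths of small semicircles tend to zero.
\item A second case analysis discards one normal form, proves that the
developing map has a limit at the origin, and excludes essential
singularities in the other two forms.
\end{enumerate}

In Theorem \ref{pole} we replace all three stages by one estimate,
which involves no case distinction and no normal families. In the
coordinate $w=\log z$ the domain is a strip, and the Schwarzian map
becomes a $2\pi i$-periodic function. A few reflections show that the
area, measured on the sphere, is finite on a much wider strip. Near
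the end of that strip, the Schwarzian map is controlled by positive
harmonic functions on large disks. These can only grow slowly, and a
periodic holomorphic function of such slow growth is bounded.

In Theorem \ref{main} we deduce the classification
\cite[Theorem 4]{GJM}. In Theorem \ref{local} we recover its local
counterpart \cite[Theorem 3]{GJM}, which is now a consequence of the
estimate and is not needed for the global result. We do not revisit
the results of \cite{GJM} on infinite area or on polygonal metrics.

Several ingredients come from earlier work. Classifying metrics by
first determining $Q$ is the method of Troyanov \cite{Tro} and of Hang
and Wang \cite{HaWa}. The reflection of $Q$ is found in
\cite{JWZ,GaMi}, and the use of the spherical metric for every $K$ in
\cite{GJM}. Section 5 follows the plan of \cite[Section 6]{GJM}. Step
2 in Section 4 is a classical length--area argument, in the spirit of
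Dufresnoy \cite{Duf}. Cai, Lai and Zhang \cite{CLZ} used a Harnack
inequality to bound the growth of $Q$ for nonsingular solutions that
are bounded above. What we add is the widening of the strip, which
makes an elementary bound of this type strong enough to remove the
singularity.

The paper is arranged as follows. Section 2 recalls the canonical
solutions, and Section 3 relates $(L)$ to a linear differential
equation. Theorems \ref{pole}, \ref{main} and \ref{local} are stated
and proved in Sections 4, 5 and 6, respectively.

\section{The canonical solutions}

On the closed upper half-plane, $\log z$ and $z^\gamma$ are always
taken with $\arg z\in[0,\pi]$. The next definition comes from
\cite{GJM}.

\begin{definition}
Let $\lambda,\gamma>0$ and $z_0\in\C$. The \emph{canonical solutions}
are the functions
\begin{equation}\label{v1}
v_1=\log\frac{4\lambda^2\gamma^2|z|^{2(\gamma-1)}}
{(K\lambda^2+|z^\gamma-z_0|^2)^2},
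\end{equation}
provided that $K\lambda^2+|z^\gamma-z_0|^2$ has no zero in
$\overline{\R_+^2}$, the origin included, and
\begin{equation}\label{v2}
v_2=\log\frac{4\lambda^2}{|z|^2(K\lambda^2+|\log z-z_0|^2)^2},
\end{equation}
provided that $K\lambda^2+|\log z-z_0|^2$ has no zero in
$\overline{\R_+^2}\setminus\{0\}$.
\end{definition}

Differentiation shows that these functions solve $(P)$. In both cases
$c_1=\frac2\lambda\Im z_0$, while
$c_2=-\frac2\lambda\Im(e^{-i\pi\gamma}z_0)$ for $v_1$ and
$c_2=\frac2\lambda(\pi-\Im z_0)$ for $v_2$. Their area is finite,
since $|z|^2e^{v_1}=O(e^{-2\gamma|x|})$ and $|z|^2e^{v_2}=O(x^{-4})$
as $x=\log|z|\to\pm\infty$.

\section{Preliminaries}

Put $z=e^w$ with $w=x+iy$, and let
$$
\Pi=\{x<\log\ep\},\qquad S=\Pi\cap\{0\leq y\leq\pi\}.
$$
Given a solution $v$ of $(L)$, define a positive function on $S$ by
\begin{equation}\label{phi}
\phi(w)=2e^{-x}e^{-v(e^w)/2},\qquad\text{so that}\qquad
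e^v|dz|^2=\frac{4|dw|^2}{\phi^2}.
\end{equation}
It is $C^2$ on $S$, and smooth in the interior by elliptic regularity.
Problem $(L)$ is equivalent to
\begin{equation}\label{strip}
\phi\,\phi_{w\bar w}-\phi_w\phi_{\bar w}=K,\qquad
\phi_y|_{y=0}=-c_1,\qquad \phi_y|_{y=\pi}=c_2,
\end{equation}
and \eqref{area} is equivalent to $\int_S\phi^{-2}<\infty$.

\begin{remark}\label{unb}
In particular, if \eqref{area} holds, then $\phi$ is not bounded above
on any infinite half-strip contained in $S$.
\end{remark}

The following three lemmas are well known. We include their proofs.

\begin{lemma}\label{refl}
There is a holomorphic function $R$ on $\{0<|z|<\ep\}$, with
$R(\bar z)=\overline{R(z)}$, such that $q(w):=R(e^w)$ satisfies
$\phi_{ww}=q\phi$ on $S$.
\end{lemma}

\begin{proof}
Differentiating the first equation in \eqref{strip} with respect to
$w$ gives $\phi\,\phi_{ww\bar w}=\phi_{ww}\phi_{\bar w}$. So
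$\phi_{ww}/\phi$ is holomorphic in the interior of $S$. It is
continuous on $S$, and real on both edges, where
$\Im\phi_{ww}=-\phi_{xy}/2=0$. Regard it as a function of $z$ and
apply the Schwarz reflection principle.
\end{proof}

By \eqref{phi}, $R$ is related to the Schwarzian map by
$R=\frac14-\frac12z^2Q$. The function $q$ is holomorphic on all of
$\Pi$, hence so are the solutions of
\begin{equation}\label{ode}
f''=qf .
\end{equation}
We call a pair of solutions $\mathbf f=(f_1,f_2)$ \emph{normalized} if
its constant Wronskian $f_1'f_2-f_1f_2'$ has modulus one, and we write
$|\mathbf f|^2=|f_1|^2+|f_2|^2$. The second lemma is a form of
Liouville's representation formula.

\begin{lemma}\label{herm}
For each normalized pair there are $a,d\in\R$ and $b\in\C$ such that
\begin{equation}\label{rep}
\phi=a|f_1|^2+2\Re(bf_1\bar f_2)+d|f_2|^2\quad\text{on }S,
\qquad ad-|b|^2=K.
\end{equation}
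\end{lemma}

\begin{proof}
In the interior of $S$, both matrices
$$
M=\begin{pmatrix}\phi&\phi_{\bar w}\\ \phi_w&\phi_{w\bar w}\end{pmatrix},
\qquad
W=\begin{pmatrix}f_1&f_2\\ f_1'&f_2'\end{pmatrix}
$$
satisfy $X_w=\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)X$,
and the adjoint $W^*$ is antiholomorphic. Hence
$H=W^{-1}M(W^*)^{-1}$ satisfies $H_w=0$. As $H$ is Hermitian, it is
constant, and $\det H=\det M=K$. The upper left entry of $M=WHW^*$
gives \eqref{rep}.
\end{proof}

\begin{lemma}[Carath\'eodory's inequality]\label{cara}
If $h$ is holomorphic and $\Re h\geq0$ on $\{|w-w_0|<\rho\}$, then
$|h^{(n)}(w_0)|\leq 2\,n!\,\rho^{-n}\Re h(w_0)$ for $n\geq1$.
\end{lemma}

\begin{proof}
For $r<\rho$, the Taylor series of $h$ gives
$$
\frac{r^n}{n!}\,h^{(n)}(w_0)=\frac1\pi\int_0^{2\pi}
e^{-in\theta}\,\Re h(w_0+re^{i\theta})\,d\theta .
$$
By the mean value property, the right side has modulus at most
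$2\Re h(w_0)$. Let $r\to\rho$.
\end{proof}

\section{Finite area: proof of Theorem \ref{pole}}

The whole classification rests on the following result.

\begin{theorem}\label{pole}
If a solution of $(L)$ satisfies \eqref{area}, then $R$ extends
holomorphically to the origin. Equivalently, $Q$ has at worst a double
pole there.
\end{theorem}

\begin{proof}
Fix a normalized pair $\mathbf f$, and put $G=f_1/f_2$ and
$m=\log|\mathbf f|$. We give $\overline\C$ the length element
$2|d\zeta|/(1+|\zeta|^2)$ of the unit sphere. Since $|G'|=|f_2|^{-2}$,
its pull-back by $G$ is $2|\mathbf f|^{-2}|dw|$. Composing $G$ with a
rotation of the sphere amounts to multiplying $\mathbf f$ by a matrix
in $SU(2)$, which keeps the pair normalized and does not change $m$.

\medskip
\noindent{\bf Step 1: the area is finite on a wider strip.}
By \eqref{rep} we have $\phi\leq C|\mathbf f|^2$, so
$\int_S|\mathbf f|^{-4}<\infty$. Now $q$ is $2\pi i$-periodic and
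$q(\bar w)=\overline{q(w)}$. Thus, for each integer $k$,
$$
\mathbf f(w+2\pi ik)\qquad\text{and}\qquad
\overline{\mathbf f(\bar w+2\pi ik)}
$$
are again bases of solutions of \eqref{ode}. Each of them is
$\mathbf f(w)$ times a constant invertible matrix, so its norm is at
least a positive multiple of $|\mathbf f(w)|$. Integrating over $S$
and summing over $|k|\leq2$, we obtain
\begin{equation}\label{wide}
\int_{\Pi\cap\{|y|\leq5\pi\}}|\mathbf f|^{-4}<\infty .
\end{equation}

Let $B_r$ denote the open disk of center $w_0$ and radius $r$. By
\eqref{wide}, there is a half-strip $T=\{x\leq x_1,\ |y|\leq\pi\}$
such that, for every $w_0\in T$, we have $B_{10}\subset\Pi$ and
$$
\mathcal A:=\int_{B_{10}}4|\mathbf f|^{-4}<\frac{\pi}{19}.
$$

\medskip
\noindent{\bf Step 2: for each $w_0\in T$, a rotation makes
$|G|\leq1$ on $B_9$.}
Let $\ell(r)$ be the spherical length of the closed curve
$G|_{\partial B_r}$. By the Cauchy--Schwarz inequality,
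$$
\int_9^{10}\ell(r)\,dr=\int_{B_{10}\setminus B_9}2|\mathbf f|^{-2}
\leq\sqrt{19\pi\mathcal A}<\pi .
$$
So $\ell(r)<\pi$ for some $r\in(9,10)$. Rotate one point of this curve
to $0$. The curve then stays at distance less than $\pi/2$ from $0$,
and so it misses the hemisphere $E=\{1<|\zeta|\leq\infty\}$. Hence the
set $G(B_r)\cap E=G(\overline{B_r})\cap E$ is open, by the open
mapping theorem, and closed in $E$. It is not all of $E$, because its
area is at most $\mathcal A<2\pi$. Therefore it is empty.

\medskip
\noindent{\bf Step 3: the growth of $q$.}
With this rotation $f_2$ has no zeros in $B_9$, and Cauchy's estimate
gives $|f_2|^{-2}=|G'|\leq1$ on $B_8$. So on $B_8$ we can write
$f_2=e^h$, with $h$ holomorphic and $\Re h\geq0$. Then
$$
m=\Re h+\tfrac12\log(1+|G|^2),\qquad q=h''+(h')^2 .
$$
In particular $0\leq\Re h\leq m$, and Lemma \ref{cara} gives
$|h'|\leq m/4$ and $|h''|\leq m/16$ at $w_0$. Consequently, at $w_0$,
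\begin{equation}\label{key}
|\nabla m|\leq|h'|+\frac{|G|\,|G'|}{1+|G|^2}\leq\frac{m+2}{4},
\qquad |q|\leq(m+2)^2 .
\end{equation}
Neither $m$ nor $q$ depends on the rotation, so these bounds for
$|\nabla m|$ and $|q|$ hold throughout $T$. The first says that
$\log(m+2)$ is $\frac14$-Lipschitz on $T$, whence $m+2\leq Ce^{-x/4}$.
The second now gives $|q|\leq C^2e^{-x/2}$ on $T$, that is,
$$
|R(z)|\leq C^2|z|^{-1/2}\qquad\text{for }0<|z|\leq e^{x_1}.
$$
Thus $zR(z)\to0$ as $z\to0$, and the singularity of $R$ is removable.
\end{proof}

\section{Global solutions: proof of Theorem \ref{main}}

We can now prove the main theorem of \cite{GJM}.

\begin{theorem}[G\'alvez, Jim\'enez and Mira]\label{main}
Let $K\in\{-1,0,1\}$ and $c_1,c_2\in\R$. If
$v\in C^2(\overline{\R_+^2}\setminus\{0\})$ solves $(P)$ and
$\int_{\R_+^2}e^v<\infty$, then $v$ is a canonical solution.
\end{theorem}

\begin{proof}
Here $S$ is the full strip $\{0\leq y\leq\pi\}$. The function
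$\phi(\pi i-w)$ solves \eqref{strip} with $c_1$ and $c_2$
interchanged. It has the same area as $\phi$, and Lemma \ref{refl}
associates to it the function $R(-1/z)$. By Theorem \ref{pole}, $R$ is
therefore holomorphic at both $0$ and $\infty$. So $q$ is a constant,
which is real by Lemma \ref{refl}.

If $q<0$, all solutions of \eqref{ode} are bounded on $S$. By
\eqref{rep} so is $\phi$, contrary to Remark \ref{unb}.

If $q=\gamma^2/4$ with $\gamma>0$, take
$\mathbf f=\gamma^{-1/2}(e^{\gamma w/2},e^{-\gamma w/2})$. Then
\eqref{rep} reads
$$
\gamma\phi=ae^{\gamma x}+2\Re(be^{i\gamma y})+de^{-\gamma x},
$$
and Remark \ref{unb}, applied to the two halves of $S$, gives $a>0$
and $d>0$.

If $q=0$, take $\mathbf f=(w,1)$, so that $\phi=a|w|^2+2\Re(bw)+d$.
Again $a>0$, for otherwise $\phi\leq2x\Re b+C$ would be bounded above
on one half of $S$.

In the last two cases, put $\lambda=1/a$ and $z_0=-\bar b/a$. Since
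$ad-|b|^2=K$, completing the square in \eqref{rep} gives
$$
\phi=\frac{|f_2|^2}{\lambda}
\left(K\lambda^2+\Bigl|\frac{f_1}{f_2}-z_0\Bigr|^2\right).
$$
As $e^v=4/(|z|\phi)^2$, this is \eqref{v1} if $q>0$ and \eqref{v2} if
$q=0$. The expression in parentheses is positive on
$\overline{\R_+^2}\setminus\{0\}$ because $\phi$ is. When $q>0$, its
value at $z=0$ is $K\lambda^2+|z_0|^2=d/a>0$. Hence $v$ is canonical.
\end{proof}

\section{The local problem: proof of Theorem \ref{local}}

A \emph{developing map} of $v$ is a locally univalent meromorphic
function $g$ with $e^v=4|g'|^2/(1+K|g|^2)^2$. One is obtained by
diagonalizing the Hermitian form in \eqref{rep}. The Schwarzian
derivative of any developing map with respect to $w$ is
$z^2Q-\frac12=-2q$. So $g$ is a M\"obius transform of $f_1/f_2$, for
any basis of solutions of \eqref{ode}. Theorem \ref{pole} therefore
reduces the local classification to the method of Frobenius.

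\begin{theorem}[G\'alvez, Jim\'enez and Mira]\label{local}
Let $g$ be a developing map of a solution of $(L)$ that satisfies
\eqref{area}. Then $g$ has a limit in $\overline\C$ at the origin, and
$$
g(z)=\psi\bigl(z^\gamma F(z)\bigr)\qquad\text{or}\qquad
g(z)=\psi\bigl(F(z)+\log z\bigr).
$$
Here $\psi$ is a M\"obius transformation, $\gamma\in[0,1)$, and $F$ is
meromorphic in the whole disk $\{|z|<\ep\}$, with
$F(\bar z)=\overline{F(z)}$.
\end{theorem}

\begin{proof}
In the variable $z$, equation \eqref{ode} is $(z\,d/dz)^2f=Rf$. By
Theorem \ref{pole} the origin is a regular singular point. Its
exponents are $\pm\mu$, where $\mu^2=R(0)\in\R$ and $\Re\mu\geq0$. By
Frobenius' theorem \cite[Chapter 4]{CoLe}, there is a basis
$$
f_2=z^\mu A(z),\qquad f_1=z^{-\mu}B(z)+kf_2\log z,\qquad k\in\{0,1\},
$$
with $A,B$ holomorphic in $\{|z|<\ep\}$ and $A(0)\neq0$. Moreover,
$k=0$ unless $2\mu$ is an integer, $k=1$ if $\mu=0$, and $B(0)\neq0$
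if $\mu\neq0$. Multiplying both functions by a positive constant, we
make the pair normalized.

If $R(0)<0$, then $\mu$ is imaginary and $k=0$. So $\phi$ is bounded
as $x\to-\infty$, contrary to Remark \ref{unb}. Thus $\mu\geq0$. As
$R$ has real Taylor coefficients, $A$ and $B$ can be chosen with real
coefficients too. The quotient
$$
f_1/f_2=z^{-2\mu}B/A+k\log z
$$
tends to $\infty$ at the origin. If $k=1$, take $F=z^{-2\mu}B/A$. If
$k=0$, write $-2\mu=n+\gamma$ with $n$ an integer and
$\gamma\in[0,1)$, and take $F=z^nB/A$.
\end{proof}

The same basis gives the three asymptotic behaviors found in
\cite{GJM}.

\begin{corollary}
Let $v$ be a solution of $(L)$ that satisfies \eqref{area}. As
$z\to0$, the function $|z|^2e^v$ is asymptotic to a positive multiple
of $|z|^{4\mu}$ with $\mu>0$, of $(\log|z|)^{-4}$, or of
$(\log|z|)^{-2}$. The third behavior requires $K=-1$.
\end{corollary}

\begin{proof}
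Apply \eqref{rep} to the pair above, and recall that
$|z|^2e^v=4/\phi^2$. If $a\neq0$, then $\phi/|f_1|^2\to a$. This gives
the first behavior when $\mu>0$ and the second when $\mu=0$. If $a=0$,
then $\phi=2k(\Re b)|f_2|^2\log|z|+O(1)$, and Remark \ref{unb} forces
$\mu=0$ and $\Re b\neq0$. This is the third behavior, and
$K=-|b|^2<0$.
\end{proof}

\end{document}
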